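\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of Metastability for the Contact Process
on a Random Regular Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the contact process on a random $d$-regular graph, with infection
rate above the survival threshold of the $d$-regular tree. We give a short
proof that its extinction time is exponentially large and, after division by
its mean, asymptotically exponential in law. The first statement follows by
counting infected vertices according to their distance from the initial set.
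The second follows from a covariance inequality that holds on every finite
connected graph, and comes with an exponentially small error bound.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph of bounded degree and let $\lambda>0$. We define the
contact process through its graphical representation \cite{Liggett}. Each
vertex carries a Poisson process of \emph{recovery marks} of rate $1$, each
oriented edge carries a Poisson process of \emph{arrows} of rate $\lambda$,
and these processes are independent. An \emph{infection path} moves forward in
time, may jump along arrows, and meets no recovery mark. We write
$(x,s)\to(y,t)$ if such a path leads from $x$ at time $s$ to $y$ at time $t$.
The contact process started from $A\subset V$ is the Markov process
\[
\xi^A_t=\{y\in V:\ (x,0)\to(y,t)\text{ for some }x\in A\},
\]
which is increasing in $A$.

When $G$ is finite, the \emph{extinction time}
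$\tau_G=\inf\{t:\xi^V_t=\emptyset\}$ has finite mean. One speaks of
metastability when this time is very long and nearly memoryless. Such behavior
was established for intervals in \cite{CGOV,Schonmann} and for boxes of higher
dimension in \cite{Mountford}. If $\lambda$ exceeds the critical value of
$\mathbb{Z}$, the normalized extinction time is asymptotically exponential
along every growing sequence of connected graphs \cite{MMVY,SV}.

On random regular graphs metastability begins at a smaller infection rate. Fix
$d\geq3$, and for $dn$ even let $\mathcal{G}(n,d)$ be the uniform distribution
on simple $d$-regular graphs with $n$ vertices. The relevant threshold is
$\lambda_1(\TT^d)$, above which the process on the infinite $d$-regular tree
$\TT^d$, started from one vertex, has positive probability of never dying out.
See \cite{Pemantle} for the tree and \cite{LS,MV} for the random graph.

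A property holds for \emph{asymptotically almost every} $G$ if its probability
under $\mathcal{G}(n,d)$ tends to $1$ as $n\to\infty$. The symbols $\PP_G$ and
$\EE_G$ refer to the contact process on the fixed graph $G$. We write $B(A,r)$
for the set of vertices within distance $r$ of a set or vertex $A$. Constants
may depend on $d$ and $\lambda$, but not on $n$ or $G$.

We prove the following two theorems.

\begin{Theorem}\label{thm:survival}
Let $d\geq 3$ and $\lambda>\lambda_1(\TT^d)$. There is $\beta>0$ such that
asymptotically almost every $G\sim\mathcal{G}(n,d)$ satisfies
\[
\PP_G\{\tau_G>e^{\beta n}\}\geq 1-e^{-\beta n}.
\]
\end{Theorem}

\begin{Theorem}\label{thm:law}
With the same $d$, $\lambda$ and $\beta$, asymptotically almost every
$G\sim\mathcal{G}(n,d)$ satisfies
\[
\sup_{x\geq0}\,\bigl|\PP_G\{\tau_G>x\,\EE_G\tau_G\}-e^{-x}\bigr|
\leq e^{-\beta n/4}.
\]
In particular, $\tau_G/\EE_G\tau_G$ converges in law to the exponential
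distribution of mean $1$.
\end{Theorem}

With $o(1)$ in place of the explicit errors, these are the two main theorems
of Su \cite{Su}. The first was obtained independently by Mourrat and Valesin
\cite{MV}. Both proofs of it attach disjoint trees to many infected vertices
and apply an exponential growth estimate for the process on those trees. Su's
proof of the second theorem is the only earlier one we know of for the full
range of $\lambda$. It verifies a coupling criterion from \cite{Mountford},
using the analysis in \cite{LS} of the growth from one vertex to linear size,
together with duality and a construction of many disjoint paths.

None of these ingredients is needed here. In Section 2 we bound the chance
that a vertex is infected by the chance that the nearest initially infected
vertex infects it. This uses only the sizes of the spheres around the initial
set, and the fact that the process on $\TT^d$ can survive. In Section 3 we
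show that the tail of $\tau_G$ is nearly multiplicative, by estimating one
covariance from above and from below. That argument never looks at the number
of infected vertices.

Several ideas are borrowed. Showing that an infected set of linear size renews
itself in bounded time is the strategy of \cite{MV,Su}. The expansion of small
sets is used in \cite{Su}, and expansion is combined with martingale
concentration in \cite{BNNS}. The covariance estimate adapts the familiar
square root bound on the total influence of a monotone function, in the spirit
of the proofs of uniqueness of the infinite percolation cluster in
\cite{AKN,GGR}. The last step, comparing a law with its integrated tail, is a
classical route to exponential approximation; see \cite{PR} and its
references.

\section{Exponential extinction time}

In this section we prove Theorem \ref{thm:survival}. We quote three standard
facts.

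\begin{enumerate}
\item[(a)] \emph{Configuration model} \cite{Bollobas,Wormald}. Give each of
$n$ vertices $d$ half-edges and match all half-edges uniformly at random. The
resulting multigraph is simple with probability bounded away from $0$, and
conditioned on being simple it has law $\mathcal{G}(n,d)$.
\item[(b)] \emph{Few short cycles} \cite{Bollobas,Wormald}. For fixed $R$ and
asymptotically almost every $G$, the ball $B(x,R)$ induces a tree for all but
$o(n)$ vertices $x$.
\item[(c)] \emph{Bounded differences} \cite{McDiarmid}. If $W$ is a function
of $n$ independent random elements, and changing one of them changes $W$ by at
most $L$, then $\PP\{W\leq\EE W-a\}\leq\exp(-2a^2/(nL^2))$ for all $a>0$.
\end{enumerate}

The next two lemmas are also well known (for the first, see
\cite[Theorem 4.16]{HLW}). We include their proofs for completeness.

\begin{Lemma}\label{lem:expansion}
For every $\rho\in(1,d-1)$ there is $\varepsilon\in(0,1)$ such that, for
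asymptotically almost every $G$, all sets $U\subset V$ with
$|U|\leq\varepsilon n$ satisfy $|B(U,1)|\geq\rho|U|$.
\end{Lemma}

\begin{proof}
By (a) we may work in the configuration model. Put $\delta=(d-1-\rho)/2$ and
fix a set $U$ of size $k$, where $1\leq k\leq n/(2d+2)$. Reveal the partners
of the half-edges at $U$ one at a time; this takes at most $dk$ steps. Call a
step \emph{wasted} if the partner is at a vertex of $U$ or at a vertex reached
in an earlier step. There are at most $(d+1)k$ such vertices, and the partner
is uniform among at least $dn/2$ half-edges. So, given the past, each step is
wasted with probability at most $q=(2d+2)k/n\leq1$.

If $w$ steps are wasted, then at least $dk-2w$ are not, and
$|B(U,1)|\geq(d+1)k-2w$. Thus $|B(U,1)|<\rho k$ forces $w>(1+\delta)k$, which
has probability at most $2^{dk}q^{(1+\delta)k}$. There are at most $(en/k)^k$
choices of $U$. Hence for $\varepsilon\leq1/(2d+2)$ the conclusion fails with
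probability at most
\[
\sum_{1\leq k\leq\varepsilon n}\bigl(C(k/n)^{\delta}\bigr)^k,
\qquad C=e\,2^d(2d+2)^{1+\delta}.
\]
Take $\varepsilon$ so small that $C\varepsilon^\delta\leq1/2$. The $k$th term
is then at most $2^{-k}$ and tends to $0$ as $n\to\infty$, so the sum tends to
$0$.
\end{proof}

Given positive integers $T$ and $R$ and a vertex $x$ of any graph, let
$\eta^x\subset\xi^{\{x\}}_T$ be the set of vertices reached at time $T$ by
infection paths that start at $(x,0)$ and stay in $B(x,R)$. Let $O$ be a
vertex of $\TT^d$.

\begin{Lemma}\label{lem:tree}
If $\lambda>\lambda_1(\TT^d)$, then $T$ and $R$ can be chosen so that
$\EE_{\TT^d}|\eta^O|\geq12$.
\end{Lemma}

\begin{proof}
Let $\zeta_t$ be the process on $\TT^d$ started from $O$, and let $\sigma$ be
its extinction time. From a set of at most $M$ vertices, the process dies
within one time unit with probability at least
$q_M=((1-e^{-1})e^{-\lambda d})^M$. Therefore
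\[
q_M\,\PP\{0<|\zeta_k|\leq M\}\leq\PP\{k<\sigma\leq k+1\}\longrightarrow0
\qquad(k\to\infty).
\]
It follows that $\liminf_k\EE|\zeta_k|\geq M\,\PP\{\sigma=\infty\}$ for every
$M$, so $\EE|\zeta_T|>12$ for some $T$. Finally, $\eta^O$ increases to
$\zeta_T$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:survival}]
Fix $T$ and $R$ as in Lemma \ref{lem:tree}. The sphere of radius $r$ around
$O$ has $N_r$ vertices, where $N_0=1$ and $N_r=d(d-1)^{r-1}$ for $r\geq1$. By
symmetry they all belong to $\eta^O$ with the same probability $u_r$, so
\begin{equation}\label{eq:tree}
\sum_{r=0}^R N_ru_r\geq12.
\end{equation}
Since $(d-2)/d>1/4$, we can choose $\rho\in(1,d-1)$ so close to $d-1$ that
$(\rho-1)\rho^{r-1}\geq N_r/4$ for $1\leq r\leq R$. Take $\varepsilon$ from
Lemma \ref{lem:expansion}, and set $b=(d+1)^R$ and
$m=\lfloor\varepsilon n/b\rfloor$.

Call a vertex $x$ \emph{good} if $B(x,R)$ induces a tree. This tree is then a
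copy of the ball $B(O,R)$ of $\TT^d$. Asymptotically almost every $G$
satisfies the conclusion of Lemma \ref{lem:expansion} and, by (b), has at most
$m$ vertices that are not good. Fix such a $G$, with $n$ large. Let $A$ be any
set of $m$ good vertices, and put
\[
W=\Bigl|\bigcup_{x\in A}\eta^x\Bigr|\leq|\xi^A_T|.
\]

We first bound the mean of $W$. Since $|B(A,R)|\leq bm\leq\varepsilon n$,
Lemma \ref{lem:expansion} applies to each $B(A,r)$ with $r\leq R$. So for
$1\leq r\leq R$ the number of vertices at distance exactly $r$ from $A$ is
\[
|B(A,r)|-|B(A,r-1)|\geq(\rho-1)|B(A,r-1)|\geq(\rho-1)\rho^{r-1}m\geq mN_r/4.
\]
The bound $mN_r/4$ also holds for $r=0$. A vertex $y$ at distance $r\leq R$
from $A$ is at distance $r$ from some $x\in A$. As $x$ is good,
$\PP_G\{y\in\eta^x\}=u_r$. Summing over $y$ and using \eqref{eq:tree},
\[
\EE_GW\geq\frac m4\sum_{r=0}^RN_ru_r\geq3m.
\]

Next, let $\omega_v$ consist of the recovery marks at $v$ and the arrows
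leaving $v$ during $[0,T]$. These $n$ random elements are independent and
determine $W$. Changing $\omega_v$ affects $\eta^x$ only if $x\in B(v,R)$, in
which case $\eta^x\subset B(v,2R)$. So it changes $W$ by at most
$|B(v,2R)|\leq b^2$, and (c) gives
\[
\PP_G\{|\xi^A_T|<2m\}\leq\exp\Bigl(-\frac{2m^2}{nb^4}\Bigr)\leq e^{-cn},
\qquad c=\frac{\varepsilon^2}{2b^6}.
\]

Every set of at least $2m$ vertices contains $m$ good ones. By monotonicity
and the Markov property, it follows that $|\xi^V_{jT}|\geq2m$ for all
$j=0,\dots,k$, except with probability at most $ke^{-cn}$. Take $\beta=c/3$
and $k=\lceil e^{\beta n}\rceil$. Then $kT\geq e^{\beta n}$, and
$ke^{-cn}\leq e^{-\beta n}$ for large $n$.
\end{proof}

\section{Metastability}

We now prove Theorem \ref{thm:law}. Until the final proof, $G$ is an arbitrary
connected graph with $n$ vertices, $\lambda>0$ is arbitrary, and we drop the
subscript $G$. Put
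\[
S(t)=\PP\{\tau>t\},\qquad
\mu=\EE\tau=\int_0^\infty S(t)\,dt,\qquad
p=\min_{x,y\in V}\PP\{(x,0)\to(y,1)\}.
\]
The theorem will follow from a general bound.

\begin{Proposition}\label{prop:general}
For every positive integer $K$,
\[
\sup_{t\geq0}\,\bigl|S(t)-e^{-t/\mu}\bigr|
\leq\frac K\mu+\frac{n^2}{p\sqrt K}.
\]
\end{Proposition}

A crude estimate of $p$ will be enough.

\begin{Lemma}\label{lem:p}
If $G$ has diameter at most $D\in\mathbb{N}$, then
$p\geq e^{-1-\lambda}\lambda^D/D!$.
\end{Lemma}

\begin{proof}
Let a walker follow a shortest path from $x$ to $y$, always taking the first
arrow along the next edge, and stopping at $y$. There are at most $D$ waiting
times, independent and exponential of rate $\lambda$. So the walker arrives by
time $1$ with probability at least $e^{-\lambda}\lambda^D/D!$. Given the
arrows, it meets no recovery mark during $[0,1]$ with probability $e^{-1}$.
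\end{proof}

Say that a time interval is \emph{crossed} if some infection path runs from
its beginning to its end. An interval of length $t$ is crossed with
probability $S(t)$, and non-overlapping intervals are crossed independently.
Hence
\begin{equation}\label{eq:sub}
S(s+t)\leq S(s)S(t).
\end{equation}
The next lemma is an approximate converse. Its proof uses the \emph{Harris
inequality} \cite{Harris}, in its form for Poisson processes
\cite[Theorem 20.4]{LP}: if two bounded functions of the graphical
representation never decrease when arrows are added or recovery marks are
removed, then their covariance is nonnegative.

\begin{Lemma}\label{lem:cov}
For all $s,t\geq0$ and every positive integer $K$,
\[
S(s+K)\,S(t+K)\leq S(s+K+t)+\frac{n^2}{p\sqrt K}\,S(t).
\]
\end{Lemma}

\begin{proof}
Let $L=s+K+t$, and let $f$ be the indicator that $[0,L]$ is crossed. For
$1\leq k\leq K$, let $Z_k$ be the number of pairs $(x,y)\in V^2$ with
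$(x,s+k-1)\to(y,s+k)$. The variables $Z_k$ are independent and lie in
$[0,n^2]$. We estimate the covariance of $f$ with $Z=Z_1+\dots+Z_K$ in two
ways.

For the upper bound, let $g$ be the indicator that $[s+K,L]$ is crossed. Then
$f\leq g$, and $g$ is independent of $Z$, so
\begin{equation}\label{eq:upper}
\Cov(f,Z)=\EE[f\,(Z-\EE Z)]\leq\EE g\cdot\EE|Z-\EE Z|\leq S(t)\,n^2\sqrt K.
\end{equation}

For the lower bound, fix $k$ and write $Z_k=\sum_{x,y}I_{xy}$, where $I_{xy}$
is the indicator of $(x,s+k-1)\to(y,s+k)$. Let $\cF$ be generated by the marks
and arrows outside the time interval $[s+k-1,s+k]$. The family $(I_{xy})$ is
independent of $\cF$, while the sets
\[
X=\xi^V_{s+k-1},\qquad
Y=\{y:\ (y,s+k)\to(z,L)\text{ for some }z\in V\}
\]
are $\cF$-measurable. Moreover, $f=1$ exactly when $I_{xy}=1$ for some
$x\in X$ and $y\in Y$. Let $H$ be the event that both $X$ and $Y$ are
nonempty. By independence,
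\[
\PP(H)=S(s+k-1)\,S(t+K-k)\geq S(s+K)\,S(t+K).
\]

The Harris inequality, applied to the marks and arrows in $[s+k-1,s+k]$, gives
$\Cov(f,I_{xy}\mid\cF)\geq0$ for every pair $(x,y)$. On $H$ there is at least
one pair in $X\times Y$. For such a pair $fI_{xy}=I_{xy}$, and so
\[
\Cov(f,I_{xy}\mid\cF)=\EE I_{xy}\cdot\bigl(1-\EE[f\mid\cF]\bigr)
\geq p\bigl(1-\EE[f\mid\cF]\bigr).
\]
Off $H$ we have $f=0$. Summing over all pairs, we get in both cases
\[
\Cov(f,Z_k\mid\cF)\geq p\bigl(\mathbf{1}_H-\EE[f\mid\cF]\bigr).
\]
Since $\EE[Z_k\mid\cF]$ is constant, the left side has expectation
$\Cov(f,Z_k)$. Taking expectations and summing over $k$ therefore yields
\[
\Cov(f,Z)\geq Kp\,\bigl(S(s+K)\,S(t+K)-S(L)\bigr).
\]
Comparing this with \eqref{eq:upper} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Let $\kappa=K/\mu+n^2/(p\sqrt K)$ and $h(s)=\mu^{-1}\int_s^\infty S(t)\,dt$.
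Note that $h(s)\geq1-s/\mu$. We claim that
\begin{equation}\label{eq:close}
0\leq S(s)-h(s)\leq\kappa\qquad\text{for all }s\geq0.
\end{equation}
Integrating \eqref{eq:sub} over $t\geq0$ gives the lower bound. Integrating
Lemma \ref{lem:cov} over $t\geq0$ gives
\[
S(s+K)\,h(K)\leq h(s+K)+\frac{n^2}{p\sqrt K}.
\]
As $h(K)\geq1-K/\mu$ and $S\leq1$, this proves the upper bound on
$[K,\infty)$. On $[0,K]$ it holds because $h\geq1-K/\mu$ there.

The function $S$ is continuous, $h'=-S/\mu$ and $h(0)=1$. So the derivative of
$e^{s/\mu}h(s)$ is $-\mu^{-1}e^{s/\mu}(S(s)-h(s))$. Integrating over $[0,t]$
and rearranging,
\[
S(t)-e^{-t/\mu}=\bigl(S(t)-h(t)\bigr)
-\frac1\mu\int_0^te^{-(t-s)/\mu}\bigl(S(s)-h(s)\bigr)\,ds.
\]
By \eqref{eq:close}, the right side is a difference of two numbers in
$[0,\kappa]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Asymptotically almost every $G\sim\mathcal{G}(n,d)$ is connected, with
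diameter $(1+o(1))\log_{d-1}n$ \cite{BF}. Lemma \ref{lem:p} then gives
$1/p\leq\exp(O(\log n\log\log n))=e^{o(n)}$. By Theorem \ref{thm:survival} we
may also assume that $\mu\geq e^{\beta n}/2$. With
$K=\lceil e^{2\beta n/3}\rceil$, the bound in Proposition \ref{prop:general}
is at most $e^{-\beta n/3+o(n)}$, which is less than $e^{-\beta n/4}$ for
large $n$.
\end{proof}

\end{document}
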